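\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\hG}{\check G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\epsilon}
\newcommand{\ua}{\underline\alpha}
\newcommand{\ub}{\underline\beta}
\newcommand{\pair}[1]{\langle #1\rangle}
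\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{The Hecke eigenvalues of hypergeometric automorphic data for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamgarpour, Xu and Yi constructed rigid automorphic data on $\bP^1$ for classical groups. They conjectured that, over $\bC$ and with trivial character at $0$, the Hecke eigenvalues are certain explicit hypergeometric connections. We prove this conjecture. More generally, we compute the eigenvalues for all characters and all slopes, both for $\mathcal D$-modules and for $\ell$-adic sheaves in any odd characteristic. We also determine exactly when the data are rigid, and we add a tamely ramified family. It follows that every irreducible hypergeometric local system with structure group $\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}$ ($n\ge3$ in the last case) is the eigenvalue of an explicit rigid automorphic datum.
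\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Hypergeometric local systems are the basic examples of rigid local systems. Katz \cite{Katz} developed their theory in parallel for $\ell$-adic sheaves and for differential equations, and Kamgarpour and Yi \cite{KY} realized them as Hecke eigenvalues for $\GL_n$.

A hypergeometric local system which preserves a bilinear form should come from a symplectic or orthogonal group. Kamgarpour, Xu and Yi \cite{KXY} proposed automorphic data for these groups and proved their rigidity. By quantizing a Hitchin system, they identified some of the de Rham eigenvalues with opers, and they conjectured a formula for the eigenvalues.

Here we describe these data by chains of lattices. In this description the Hecke operator of the standard representation becomes a multiplicative convolution, which can be evaluated in either sheaf theory.

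\subsection{Hypergeometric automorphic data}
Let $k$ be $\bC$ or $\overline{\mathbb F}_p$ with $p$ odd. Let $G$ be $\SO_{2n+1}$ or $\Sp_{2n}$ with $n\ge1$, or $\SO_{2n}$ with $n\ge3$. We call these cases types B, C and D, and write $N$ for the size of the matrices.

A datum of \cite{KXY} consists of an Iwahori subgroup at $0$, with multiplicative characters $\delta_1,\dots,\delta_n$, and a group $B_\phi P(1)$ at $\infty$, with multiplicative characters $\rho_1,\dots,\rho_r$ and a functional $\phi$ on $P(1)/P(2)$. The parahoric $P$ is attached to $\check\rho/d$, where
\begin{equation}\label{eq:d}
d=2n-2r\ \text{ in types B, C},\qquad d=2n-2r-2\ \text{ in type D}.
\end{equation}
Write $\phi(X)=\frac12\tr(\Phi X)$, with $\Phi$ a homogeneous element of the loop algebra. Its characteristic polynomial is $y^{N-d}(y^d-\kappa t)$ for some $\kappa\in k^\times$.

Definition \ref{d:datum} extends this construction to all odd $p$ and to two new values of $d$, namely $d=2$ in type D and $d=0$ in type B. For $d=0$ the datum is tamely ramified at $0$, $\kappa^{-1}$ and $\infty$.

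\begin{thm}[Theorem \ref{t:rigid}]\label{t:A}
A hypergeometric automorphic datum is rigid if and only if
\begin{equation}\label{eq:gp}
\rho_l\ne\delta_i^{\pm1}\quad\text{for all $i$ and $l$}.
\end{equation}
\end{thm}

\subsection{The Hecke eigenvalues}
A rigid datum has a Hecke eigenvalue $\cE$, which is a local system for the dual group $\hG$ (\S\ref{ss:eigen}). Let $\nu$ be the quadratic character. Let $\delta^\pm$ be the list of all $\delta_i$ and $\delta_i^{-1}$, and similarly for $\rho^\pm$. Define two lists of characters as follows.
\[
\begin{array}{c|c|c|c}
G&\hG&\ua&\ub\\ \hline
\SO_{2n+1}&\Sp_{2n}&\delta^\pm&\rho^\pm\\
\Sp_{2n}&\SO_{2n+1}&\delta^\pm,\,1&\rho^\pm,\,\nu\\
\SO_{2n}&\SO_{2n}&\delta^\pm&\rho^\pm,\,1,\,\nu
\end{array}
\]
Let $\Sigma$ be the set of characters that occur in both lists. Under \eqref{eq:gp} we have $\Sigma\subset\{1,\nu\}$, and removing one copy of $\Sigma$ from each list leaves disjoint lists $\ua'$, $\ub'$. Our main result expresses $\cE$ through the hypergeometric local system $\cH_\kappa$ of \S\ref{ss:notation}.

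\begin{thm}\label{t:B}
For every rigid hypergeometric automorphic datum,
\[
\cE(\Std)\simeq\cH_\kappa(\ua';\ub')\oplus\bigoplus_{\chi\in\Sigma}\cL_\chi .
\]
Moreover, $\cE$ is the eigenvalue of a nonzero perverse Hecke eigensheaf for this datum.
\end{thm}

Over $\bC$, write characters additively and take $\delta=0$. Then $\Sigma$ is empty in types B and C, and consists of the trivial character in type D. This gives the following.

\begin{cor}\label{c:conj}
Conjecture 3 of \cite{KXY} holds, with $\lambda=\kappa$:
\begin{gather*}
\cE_{\Sp_{2n}}(\Std)\simeq\cH_\kappa(\underline0;\pm\rho),\qquad
\cE_{\SO_{2n+1}}(\Std)\simeq\cH_\kappa(\underline0;\pm\rho,\tfrac12),\\
\cE_{\SO_{2n+2}}(\Std)\simeq\cE_{\SO_{2n+1}}(\Std)\oplus(\cO,\mathrm d).
\end{gather*}
The last isomorphism compares data with the same $\rho$ and $\kappa$. It holds without the hypothesis $d>n+1$ of the conjecture.
\end{cor}

With the two new values of $d$, no hypergeometric $\hG$-local system is missed.

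\begin{cor}\label{c:all}
Let $\cE$ be a $\hG$-local system such that $\cE(\Std)$ is an irreducible hypergeometric local system, wild or tame. Then, possibly after the substitution $t\mapsto t^{-1}$, $\cE$ is the Hecke eigenvalue of a rigid hypergeometric automorphic datum.
\end{cor}

We also obtain explicit opers for all $d$ and $\delta$. Put $D=t\frac{\mathrm d}{\mathrm dt}$.

\begin{cor}\label{c:oper}
Let $k=\bC$ and assume \eqref{eq:gp}. Lift the characters to complex numbers, and put $P_\delta=\prod_i(D^2-\delta_i^2)$ and $R_\rho=\prod_l(D-\rho_l)(D+1+\rho_l)$. For $\hG=\Sp_{2n}$, $\SO_{2n+1}$, $\SO_{2n}$ respectively, $\cE$ underlies a $\hG$-oper with scalar operator
\[
P_\delta-\kappa tR_\rho,\qquad DP_\delta-\kappa t(D+\tfrac12)R_\rho,\qquad D^{-1}P_\delta-\kappa t(D+\tfrac12)R_\rho .
\]
\end{cor}

Finally, \cite{KXY} attaches a datum to every \emph{toric pair} $(G,M)$, and asks whether there are toric pairs besides the admissible ones studied there. The following result shows that, up to isogeny, our theorems omit only type A and the exceptional Kloosterman data of \cite{HNY}.

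\begin{prop}\label{p:toric}
Let $G$ be any almost simple group not of type A, in characteristic zero or greater than its Coxeter number. If $(G,M)$ is toric and $M\ne G$, then its pair of Dynkin diagrams is isomorphic to that of an admissible pair of type B, C or D.
\end{prop}

We do not treat $p=2$, or orthogonal local systems with nontrivial determinant. All isomorphisms are geometric, that is, over the algebraically closed field $k$.

\subsection{Comparisons with previous works}
Let $h_G$ be the Coxeter number. The closest earlier results are these.
\begin{itemize}
\item The sufficiency of \eqref{eq:gp} is \cite[Theorem 1]{KXY} for the data considered there, with $p>h_G$.
\item For $k=\bC$ and $\delta=0$, \cite[Theorem 2 and \S3]{KXY} identifies $\cE$ with an oper in type C, and in types B and D when $d\in\{h_G,h_G-2\}$. Assuming also $d>h_G/2$ in type C, \cite[Proposition 4]{KXY} shows that $\cE(\Std)$ is hypergeometric in types B and C, without determining its parameters.
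\item The case $r=0$ is that of the Kloosterman sheaves of Heinloth, Ng\^o and Yun \cite{HNY}. Zhu \cite{Zhu} found their de Rham versions, and Lam and Templier \cite{LT} allowed a character at $0$. Xu and Zhu \cite{XZ} related them to $\ell$-adic hypergeometric sheaves by $p$-adic methods.
\item For $\GL_n$, the wild and the tame case are both in \cite{KY}.
\end{itemize}

\subsection{Strategy of the proof}
For rigidity, we equip a relevant bundle with a Higgs field by Serre duality. This device is familiar from Weil's criterion and from the work of Crawley-Boevey \cite{CB}. The Higgs field forces certain cohomology groups to vanish, and the vanishing gives the bundle a canonical basis.

For the eigenvalue, we restrict the Hecke correspondence to the relevant points, as in \cite{HNY,KY}. The canonical basis gives coordinates in which both the character sheaf and the position of the modification are products of factors in one variable. The remaining strata contribute only Kummer sheaves. We calculate modulo these, following Katz \cite{Katz} and Gabber--Loeser \cite{GL}, and recover them from the rank and the determinant.

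\subsection{Structure of the article}
Section \ref{s:data} defines the data and their eigenvalues. Section \ref{s:eigen} deduces Theorem \ref{t:B} and its corollaries from a formula for the Hecke operator. The proofs of rigidity and of that formula are in Sections \ref{s:rigid} and \ref{s:hecke}. Section \ref{s:toric} treats toric pairs.

\subsection{Notations}\label{ss:notation}
We put $F=k(t)$ and $s=t^{-1}$. The completion of $F$ at $y$ is $F_y$, and $\bA$ is the ring of ad\`eles. Sheaves are holonomic $\mathcal D$-modules if $k=\bC$, and $\overline{\mathbb Q}_\ell$-sheaves otherwise. We write $\cL_\psi$ for the exponential $\mathcal D$-module or a fixed Artin--Schreier sheaf. A character $\chi$ stands for a Kummer local system $\cL_\chi$ on $\Gm$. It is given by an element of $\bC/\bZ$ in the first case, and has finite order in the second.

Let $\iota$ be the inversion of $\Gm$. For lists $\ua,\ub$ of characters, $\Hyp(\ua;\ub)$ is the multiplicative $!$-convolution of the objects
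\[
\cL_\psi\otimes\cL_{\alpha_i}[1]\quad\text{and}\quad\iota^*(\cL_\psi\otimes\cL_{\beta_j})^{-1}[1].
\]
Suppose that the lists are disjoint and that $d=|\ua|-|\ub|\ge0$. By \cite[\S3.2, Theorems 5.3.1 and 8.4.2]{Katz}, $\Hyp(\ua;\ub)[-1]$ is an irreducible local system of rank $|\ua|$ on $\Gm$ if $d>0$, and on $\Gm-\{1\}$ if $d=0$. It is tame at $0$ with characters $\ua$. If $d>0$ its slopes at $\infty$ are at most $1/d$. If $d=0$ its monodromy at $1$ is a pseudo-reflection. We write $\cH_\kappa(\ua;\ub)$ for its pullback by $t\mapsto\kappa t$. Over $\bC$ this is the equation $\prod(D-\alpha_i)-\kappa t\prod(D-\beta_j)$.

We put $(\eps,c)=(1,0),(-1,1),(1,1)$ in types B, C, D respectively, and define involutions of $\bZ$ by
\[
j^*=c-j,\qquad j^\dagger=c-1-j.
\]
On $\bZ/N$, the first has the fixed point $0$ in type B and none otherwise. The second has the fixed point $n$ in type B and the fixed points $0,n$ otherwise.

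\section{Hypergeometric automorphic data}\label{s:data}

\subsection{Recollections on rigid automorphic data}
We follow \cite{Yun} and \cite[\S2.1]{KXY}. An automorphic datum consists of a level group $K=\prod_yK_y\subset G(\bA)$, hyperspecial outside a finite set $S$, and a rank one character sheaf on $\prod_{y\in S}K_y$. The stack $\Bun$ of $G$-bundles with level $K$ has $k$-points $G(F)\backslash G(\bA)/K$, and $\Aut(h)=G(F)\cap hKh^{-1}$. The point $h$ is \emph{relevant} if the character sheaf becomes trivial on $\Aut(h)^\circ$. The datum is \emph{rigid} if every component of $\Bun$ has exactly one relevant point.

\subsection{Lattice chains}\label{ss:model}
A \emph{pattern} is an $N$-periodic sequence $q_j\in\{0,1\}$ such that $q_{j^\dagger}=q_j$, and such that $q_j=(1+\eps)/2$ at the fixed points of $\dagger$. Let $d$ be the number of zeros in a period. In type D we require $d>0$. Let $j_1,\dots,j_r$ represent the two-element orbits of $\dagger$ in $\bZ/N$ on which $q_j=1$. Then \eqref{eq:d} holds.

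Define signs by $\eta_0=1$ and $\eta_{j+1}=(2q_j-1)\eta_j$. They are $N$-periodic because $d$ is even, and $\eta_{j^*}=\eps\eta_j$.

Let $\cV$ be the $N$-dimensional $F$-vector space generated by vectors $\sigma_j$, $j\in\bZ$, subject to $\sigma_{j+N}=t\sigma_j$. Put $\sigma'_j=\sigma_j-q_j\sigma_{j+1}$. Any $N$ consecutive $\sigma'_j$ form a basis, the transition determinant being $1-t\prod_{j\bmod N}q_j$. Define an $F$-bilinear form by
\begin{equation}\label{eq:form}
\pair{\sigma_j,\sigma'_i}=\begin{cases}\eta_j\,t^{(i+j-c)/N}&\text{if }i+j\equiv c\pmod N,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $(u,v)$ be the constant term of the Laurent expansion of $\pair{u,v}$ at $t=0$. From $\sigma_i=\sigma'_i+q_i\sigma'_{i+1}+q_iq_{i+1}\sigma'_{i+2}+\cdots$ we get
\[
(\sigma_j,\sigma_i)=\eta_j\,q_iq_{i+1}\cdots q_{c-j-1}\ \text{ if }i+j\le c,\qquad(\sigma_j,\sigma_i)=0\ \text{ otherwise}.
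\]
The product of the $q$'s is symmetric in $i,j$, and when it is nonzero we have $\eta_i=\eta_{c-j}=\eps\eta_j$. Thus $\pair{\,,}$ is $\eps$-symmetric. In type D its discriminant is a square, as the indices $1-n,\dots,n$ show. By Tsen's theorem its isometry group $G^\natural$ is split, and we identify $G_F$ with the neutral component.

Let $\Lambda_j$ be the lattice over the local ring $\cO_{\bP^1,0}$ spanned by the $\sigma_i$ with $i\ge j$. Define $k[s]$-lattices
\[
A_j=\bigoplus_{i<j}k\sigma'_i\ \subset\ B_j=\bigoplus_{i\le j}k\sigma_i,
\]
and let $e_j$ be the image of $\sigma_j$ in $B_j/A_j$. Write $\perp$ for annihilators under $(\,,)$. The definitions give the following properties.
\begin{itemize}
\item[(C1)] The inclusions $\Lambda_{j+1}\subset\Lambda_j$, $A_j\subset A_{j+1}$, $B_j\subset B_{j+1}$, $A_j\subset B_j$ have colength one. Multiplication by $t$ raises all indices by $N$.
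\item[(C2)] $\Lambda_j^\perp=\Lambda_{c+1-j}$, $A_j^\perp=B_{c-j}$, and $(e_j,e_{c-j})=\eta_j$.
\item[(C3)] If $q_j=0$, then $A_{j+1}=B_j$. If $q_j=1$, the natural map $B_j/A_j\to B_{j+1}/A_{j+1}$ sends $e_j$ to $e_{j+1}$.
\end{itemize}
In particular, the natural map $A_{j+1}/A_j\to B_{j+1}/B_j$ is bijective if $q_j=1$ and zero if $q_j=0$. We call $(\Lambda_j,A_j,B_j,e_j)_j$ the \emph{model configuration}.

Put $S=\{0,\infty\}$ if $d>0$ and $S=\{0,1,\infty\}$ if $d=0$, and let $U=\bP^1-S$. The quotient $B_j/A_j$ is supported at $\infty$ if $d>0$, and at $1$ if $d=0$. Over $U$ all the $A_j$ and $B_j$ define the same self-dual vector bundle. For $y\in U$ we let $K_y\subset G(F_y)$ be its stabilizer.

\subsection{The level groups}
Let $I\subset G(F_0)$ be the stabilizer of all $\Lambda_j$. It is an Iwahori subgroup. If an isometry $g$ preserves this chain, let $\xi_j(g)$ be its eigenvalue on $\Lambda_j/\Lambda_{j+1}$. Then $\xi_j\xi_{j^*}=1$.

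Using the same letters for completed lattices, put
\[
J^\natural=\Bigl\{g\in\prod_{y\in S-\{0\}}G^\natural(F_y)\ \Big|\ (g-1)B_j\subset A_j\text{ for all }j\Bigr\}.
\]
For $q_j=1$, let $\gamma_j(g)$ be the eigenvalue of $g\in J^\natural$ on $B_{j+1}/B_j$. Then $\gamma_j\gamma_{j^\dagger}=1$. Let $J\subset J^\natural$ consist of the elements of determinant one for which $\gamma_j=1$ at every fixed point $j$ of $\dagger$ with $q_j=1$.

Suppose that $XB_j\subset A_j$ for all $j$. If $q_j=0$, then $X$ induces a map $B_{j+1}/A_{j+1}\to B_j/A_j$, say $e_{j+1}\mapsto\phi_j(X)e_j$. Put
\[
\phi(X)=\frac12\sum_{j\bmod N,\ q_j=0}\phi_j(X).
\]
This functional kills products of two such operators. Hence $g\mapsto\phi(g-1)$ is a homomorphism $J^\natural\to\Ga$.

\begin{defe}\label{d:datum}
The \emph{hypergeometric automorphic datum} with $\kappa=1$ has level group $I\times J$ along $S$, and character sheaf
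\[
\bigotimes_{i=1}^n\xi_i^*\cL_{\delta_i}\otimes\bigotimes_{l=1}^r\gamma_{j_l}^*\cL_{\rho_l}\otimes\phi(g-1)^*\cL_\psi .
\]
The datum with parameter $\kappa$ is its pullback by $t\mapsto\kappa t$.
\end{defe}

It suffices to prove our results for $\kappa=1$. If $d=0$, then $J$ is the product of an Iwahori subgroup at $\infty$ and a parahoric subgroup at $1$ with reductive quotient $\SO_{2n}$.

\subsection{Comparison with the data of Kamgarpour--Xu--Yi}\label{ss:graded}
Assume $d>0$. Cut $\bZ$ between $j$ and $j+1$ whenever $q_j=0$. Label the resulting intervals in decreasing order by $a\in\bZ$ if $\eps=1$, and by $a\in\frac12+\bZ$ if $\eps=-1$, so that $j\mapsto j^*$ induces $a\mapsto-a$. For the interval $[j,j']$ with label $a$, put
\[
f_a=\sigma_j,\qquad W_a=k\sigma'_j\oplus\dots\oplus k\sigma'_{j'-1},\qquad V_a=kf_a\oplus W_a,
\]
and give $W_a$ the complete flag defined by this basis. By \eqref{eq:form} we have:
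\begin{itemize}
\item[(G1)] $tf_a=f_{a-d}$, and $t$ maps $W_a$ onto $W_{a-d}$, respecting the flags.
\item[(G2)] $V_a\perp V_b$ unless $a+b=0$, and $W_a\perp f_{-a}$. The spaces $W_a$ and $W_{-a}$ are dual, with dual flags. Also $(f_{a-1},f_{1-a})=-(f_a,f_{-a})\ne0$.
\end{itemize}
The pairs $A_j\subset B_j$ are exactly the pairs
\[
V_{>a}+W'\ \subset\ V_{>a}+W'+kf_a,
\]
with $W'$ a member of the flag of $W_a$, and $e_j$ is the class of $f_a$. So $J^\natural$ consists of the isometries that preserve the filtration $V_{\ge a}$ and, on the associated graded, fix the $f_a$ and preserve the flags. Its neutral component is $J$.

A structure satisfying (G1) and (G2) is determined by the numbers $\dim W_a$, up to isomorphism and a common rescaling of the $f_a$. To see this, choose bases adapted to the flags, dual for $a$ and $-a$, and with antidiagonal Gram matrix when $2a\equiv0\pmod d$.

Define $\Phi\in\End(\cV)$ by $\Phi f_a=f_{a-1}$ and $\Phi W_a=0$. It is skew by (G2), and
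\begin{equation}\label{eq:Phi}
\Phi A_j\subset B_j,\qquad \Phi:A_{j+1}/A_j\to B_{j+1}/B_j\ \text{ is bijective if $q_j=0$ and zero if $q_j=1$}.
\end{equation}
If $XB_j\subset A_j$ for all $j$, the constant term at $\infty$ of $\tr(\Phi X)$ is the sum over $a\bmod d$ of the coefficient of $f_a$ in $Xf_{a-1}$. Therefore
\begin{equation}\label{eq:trace}
\phi(X)=-\tfrac12\Res_\infty\tr(\Phi X)\,\mathrm dt/t .
\end{equation}

\begin{lem}
For $G=\SO_N$ or $\Sp_N$, the datum of \cite[\S2.4]{KXY} attached to an admissible Levi subgroup $M$ with $m$ simple roots is isomorphic to a datum of Definition \ref{d:datum}. Here $r=n-m$, and $\kappa$, $\delta^\pm$, $\rho^\pm$ are preserved.
\end{lem}

\begin{proof}
Grade $k^N[t,t^{-1}]$ by giving $t$ degree $-d$ and a weight vector its $\check\rho$-weight. Call the graded pieces $V_a$. Then $P$ is the connected stabilizer of the filtration $V_{\ge a}$, and $P(1)$ is the kernel of its action on the associated graded. The functional of \cite{KXY} is $\frac12\tr(\Phi X)$ for an element of degree $-1$,
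\[
\Phi=\sum_{\alpha\in\Delta_M}c_\alpha E_{-\alpha}+c_0\,tE_{\theta_M},\qquad c_\alpha,c_0\ne0,
\]
where $\Delta_M$ consists of the last $m$ simple roots and $\theta_M$ is the highest root of $M$.

This element kills the complement of the standard representation of $M$. In the part spanned by that representation, every graded piece is a line, with two exceptions. It is a hyperbolic plane in degrees $a\equiv d/2\pmod d$ in type B, and in degrees $a\equiv0\pmod{d/2}$ in type D. No two planes are adjacent, since $m\ge3$ in type D. The operator $\Phi$ is bijective between adjacent lines. It maps the line preceding a plane onto an anisotropic line, since both coordinates of the image are nonzero. By skewness, its kernel in that plane is the orthogonal line.

Hence $V_a=kf_a\oplus W_a$, where $W_a=V_a\cap\ker\Phi$ and $\Phi f_a=f_{a-1}$. Moreover $f_{a-d}=\kappa tf_a$, and we rescale $t$ so that $\kappa=1$. The connected stabilizer of $\phi$ in $P/P(1)$ fixes the $f_a$. It is the connected group of graded isometries of $\bigoplus W_a$ that commute with $t$. Its Borel subgroup $B_\phi$ is therefore the stabilizer of flags in the $W_a$, and (G1), (G2) hold.

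In the orthogonal cases $\dim V_0\equiv N\pmod2$ and $\dim V_{d/2}$ is even. So in all cases there is a pattern whose intervals have lengths $\dim V_a$. The uniqueness statement above identifies $B_\phi P(1)$ with $J$, and \eqref{eq:trace} identifies the functionals. Finally, all Iwahori subgroups at $0$ are conjugate, and the $\xi_i$ and $\gamma_{j_l}$ are the diagonal coordinates of the two tori up to order and inversion.
\end{proof}

\subsection{Rigidity}
In types B and D the stack $\Bun$ has two components, distinguished by the parity of the degree of the spinor norm. We fix an involution $w\in G(\bA)$ in the odd component such that $-w\in J^\natural$ along $S-\{0\}$.

If $d>0$, let $w\in G(F_\infty)$ be $-1$ on the $f_a$ and $1$ on the $W_a$. Its spinor norm is the discriminant of the span of the $f_a$. This has odd valuation, because the span is the sum of hyperbolic planes and the lines $Ff_0$, $Ff_{d/2}$. If $d=0$, let $w\in G(F_1)$ be minus the reflection in a vector of $A_0$ whose norm is a unit at $1$. Its spinor norm has odd valuation, because the discriminant of $\cV$ does.

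Translating the model configuration locally by $h\in G(\bA)$ gives lattices and vectors which again satisfy (C1)--(C3). We call them the \emph{configuration of $h$}. We say that $h$ is \emph{generic} if $\Lambda_j\cap A_j=0$ for all $j$ in its configuration. This is an open condition.

\begin{thm}\label{t:rigid}
\textnormal{(i)} If $h$ is generic, a unique $g\in G^\natural(F)$ carries the model configuration to that of $h$, and $h\in gK$ or $h\in-gwK$. Each component of $\Bun$ has exactly one generic point, and its automorphism group scheme is trivial.

\textnormal{(ii)} All relevant points are generic if and only if \eqref{eq:gp} holds.
\end{thm}

In type C only the case $h\in gK$ occurs. The theorem is proved in \S\ref{s:rigid}, and it implies Theorem \ref{t:A}.

\subsection{Hecke eigensheaves and eigenvalues}\label{ss:eigen}
Assume \eqref{eq:gp}. Let $\Bun^+\to\Bun$ be the torsor defined by the homomorphisms $\xi_i$, $\gamma_{j_l}$ and, if $d>0$, $\phi(g-1)$. Let $\cP$ be the category of perverse sheaves on $\Bun^+$ that are equivariant against the character sheaf. An equivariant complex has zero stalks and costalks over irrelevant points. So by Theorem \ref{t:rigid}, $\cP$ is semisimple, with one simple object $\cA_i$ on each component. This object is the clean extension of the character sheaf from the open orbit.

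We use the following theorem of Jakob and Yun on factorizable module categories \cite[\S4 and Appendix A]{JY}. Suppose that the Hecke functors $T_V$, $V\in\Rep(\hG)$, send a semisimple category $\cP$ with finitely many simple objects to sums of objects $\cF\boxtimes\cA$, where $\cF$ is an irreducible local system on $U$ and $\cA\in\cP$. Suppose also that $\cP$ is not the sum of two nonzero Hecke-stable subcategories. Then there are a semisimple $\hG$-local system $\cE$ on $U$ and an action $\bullet$ of $\Rep(\Aut\cE)$ on $\cP$ such that, compatibly with fusion,
\begin{equation}\label{eq:JY}
T_V(\cA)\simeq\bigoplus_{\cF\text{ irreducible}}\cF\boxtimes\bigl(\Hom(\cF,\cE(V))\bullet\cA\bigr).
\end{equation}

The hypotheses follow from Theorem \ref{t:rigid} by the argument of \cite[\S4]{HNY}, which we recall. Equivariance gives $T_V(\cA_i)=\bigoplus_j\cF_{ij}\boxtimes\cA_j$ with complexes $\cF_{ij}$ on $U$. For $V$ irreducible, $\cF_{ij}[1]$ is zero or the direct image, from a family of Schubert varieties over $U$, of a simple perverse sheaf that is cleanly extended from the generic locus. That locus is affine, since it is the nonvanishing locus of sections of ample determinant line bundles. Hence $\cF_{ij}[1]$ is perverse. It is semisimple by the decomposition theorem, which for $\mathcal D$-modules is in \cite{Mo}. It is lisse, since the duality between $V$ and $V^*$ makes it dualizable. Finally, in types B and D the functor $T_\Std$ exchanges the two components.

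We call $\cE$ the \emph{Hecke eigenvalue}; the eigenvalues in \cite[\S2.6]{KXY} come from the same construction. If $\Aut\cE$ is finite, then \eqref{eq:JY} shows that $\cO(\Aut\cE)\bullet\cA_i$ is a nonzero perverse Hecke eigensheaf with eigenvalue $\cE$.

Let $\cF_0$ be the coefficient, in $T_\Std(\bigoplus_i\cA_i)$, of the simple object on the neutral component. A nonzero representation of $\Aut\cE$ and its dual act by adjoint functors, neither of which kills a nonzero object. So \eqref{eq:JY} gives:
\begin{equation}\label{eq:same}
\text{$\cF_0$ and $\cE(\Std)$ have the same set of irreducible constituents.}
\end{equation}

\section{Hecke eigenvalues via multiplicative convolution}\label{s:eigen}

\subsection{A formula for the Hecke operator}
Let $Y^\circ$ be the variety of tuples $(y_j,z_j)_{j\in\bZ/N}$ of nonzero elements such that
\begin{equation}\label{eq:Y0}
(1-y_j)(1-y_{j^*})=1,\qquad
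\begin{cases}(1-z_j)(1-z_{j^\dagger})=1&\text{if }q_j=1,\\ z_j=z_{j^\dagger}&\text{if }q_j=0.\end{cases}
\end{equation}
Define $x:Y^\circ\to\Gm$ and a rank one local system $\cM$ by
\[
x=\prod_{j\bmod N}\frac{z_j}{y_j},\qquad
\cM=\bigotimes_{i=1}^n\cL_{\delta_i}(1-y_i)\otimes\bigotimes_{l=1}^r\cL_{\rho_l}(1-z_{j_l})\otimes\cL_\psi\Bigl(\frac12\sum_{q_j=0}z_j\Bigr).
\]
The following proposition is proved in \S\ref{s:hecke}.

\begin{prop}\label{p:hecke}
In the Grothendieck group of $U$, the classes of $\cF_0[1]$ and $x_!\cM^{-1}[\dim Y^\circ]|_U$ differ by a combination of Kummer sheaves.
\end{prop}

\subsection{Identities modulo Kummer sheaves}
The Grothendieck group of $\Gm$ is a ring under $!$-convolution, and the Kummer sheaves span an ideal. We calculate in the quotient ring. Let $[a]$ be the class of the skyscraper sheaf at $a$. Define $\pi:\Gm-\{1\}\to\Gm$ by $\pi(\xi)=(1-\xi)(1-\xi^{-1})$, and consider the classes
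\[
\Gamma_\chi=\cL_\psi\otimes\cL_\chi[1],\qquad Q=(z\mapsto z^2)_!\,\cL_\psi[1],\qquad\Pi_\chi=\pi_!\,\cL_\chi[1].
\]

\begin{lem}\label{l:gamma}
The $\Gamma_\chi$ are invertible, and $\Hyp(\ua;\ub)$ has class $\prod\Gamma_{\alpha_i}/\prod\Gamma_{\beta_j}$. Moreover
\[
Q=[4]\,\Gamma_1\Gamma_\nu,\qquad\iota^*\Pi_\chi=\Gamma_\chi\Gamma_{\chi^{-1}}/Q,\qquad\Pi_\chi=Q/(\Gamma_\chi\Gamma_{\chi^{-1}}).
\]
\end{lem}

\begin{proof}
These are the usual identities of Gauss and Jacobi sums. The complex $\Hyp(\chi;\chi)$ is, up to shift, the integral of $\cL_\psi(b(t-1))\otimes\cL_\chi(t)$ over $b\in\Gm$. Adding the locus $b=0$ changes it by a Kummer sheaf, so its class is $[1]$. This proves the first sentence, and gives $\iota^*\Gamma_\chi=[-1]/\Gamma_{\chi^{-1}}$.

Next, $\Gamma_\chi\Gamma_{\chi^{-1}}$ is the direct image of $\cL_\psi(a+b)\otimes\cL_\chi(a/b)[2]$ under $(a,b)\mapsto ab$. The locus $a+b=0$ contributes Kummer sheaves. Its complement has coordinates $z=a+b\in\Gm$ and $\xi=-a/b\in\Gm-\{1\}$, and $ab=z^2/\pi(\xi)$. Hence $\Gamma_\chi\Gamma_{\chi^{-1}}=Q\cdot\iota^*\Pi_\chi$.

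The double cover $\pi$ has discriminant $t(t-4)$, so $\Pi_1$ is the class of $\cL_\nu(t(t-4))[1]$. On the other hand, integrating $\cL_\psi(b(t-1))\otimes\cL_\nu(tb)$ over $b$ gives $\Hyp(\nu;1)\simeq\cL_\nu(t(t-1))[1]$. Thus $\Pi_1=[4]\Gamma_\nu/\Gamma_1$ and $\iota^*\Pi_1=[1/4]\Gamma_1/\Gamma_\nu$. The case $\chi=1$ of the previous paragraph now gives $Q=[4]\Gamma_1\Gamma_\nu$. The last identity follows by applying $\iota^*$.
\end{proof}

\subsection{Proof of Theorem \ref{t:B}}
The variety $Y^\circ$ is a product over the orbits of $*$ and $\dagger$, and both $x$ and $\cM$ factor accordingly. So the class of $x_!\cM[\dim Y^\circ]$ is the product of the following factors.
\begin{itemize}
\item A pair $\{i,i^*\}$ has $y_iy_{i^*}=\pi(1-y_i)$, and gives $\iota^*\Pi_{\delta_i}$.
\item A pair $\{j_l,j_l^\dagger\}$ gives $\Pi_{\rho_l}$.
\item A pair $\{j,j^\dagger\}$ with $q_j=0$ gives $Q$. There are $d/2$ such pairs in types B and D, and $d/2-1$ in type C.
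\item The fixed point of $*$ has $y_0=2$, and gives $[1/2]$.
\item A fixed point of $\dagger$ gives $[2]$ if $q_j=1$, since then $z_j=2$. It gives $[2]\Gamma_1$ if $q_j=0$.
\end{itemize}
By \eqref{eq:d} and Lemma \ref{l:gamma}, the product is
\[
\frac{\prod_i\Gamma_{\delta_i}\Gamma_{\delta_i^{-1}}}{\prod_l\Gamma_{\rho_l}\Gamma_{\rho_l^{-1}}}\cdot
\begin{cases}
1&\text{in type B},\\
[4]\Gamma_1^2/Q=\Gamma_1/\Gamma_\nu&\text{in type C},\\
[4]/Q=1/(\Gamma_1\Gamma_\nu)&\text{in type D}.
\end{cases}
\]
This is the class of $\Hyp(\ua';\ub')$. Passing from $\cM$ to $\cM^{-1}$ preserves both lists and multiplies each $\Gamma_\chi$ by $[-1]$. Since $d$ is even, the product is unchanged.

By Proposition \ref{p:hecke} and \eqref{eq:same}, the local system $\cH=\cH_1(\ua';\ub')$ is a constituent of $\cE(\Std)$, and every constituent not isomorphic to it is a Kummer sheaf. The rank of $\cH$ is $\dim\Std-|\Sigma|$. This exceeds $\frac12\dim\Std$: in type B the set $\Sigma$ is empty, for $\hG=\SO_3$ we have $r=0$ and $|\Sigma|\le1$, and otherwise $\dim\Std\ge5$. So $\cH$ occurs once, and there are $|\Sigma|$ Kummer constituents.

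Suppose $\Sigma\ne\varnothing$. Then $d\ge2$, so $\det\cH$ has slope less than one at $\infty$ and is tame. It is therefore the Kummer sheaf of $\prod\ua'=\prod_{\chi\in\Sigma}\chi$. As $\cE(\Std)$ is self-dual with trivial determinant, its Kummer constituents are stable under inversion and have product $\prod_{\chi\in\Sigma}\chi$. This identifies them if $|\Sigma|=1$. If $\Sigma=\{1,\nu\}$, they are not inverse to each other, so each has order at most two, and they are $1$ and $\nu$.

The constituents of $\cE(\Std)$ are thus self-dual and pairwise distinct. An isotropic irreducible subobject would occur twice, so every irreducible subobject is nondegenerate. Hence $\cE(\Std)$ is the orthogonal sum of its constituents. In particular $\Aut\cE$ is finite, and \S\ref{ss:eigen} provides the eigensheaf. \qed

\subsection{Proof of Corollary \ref{c:all}}
We may assume $\cE(\Std)=\cH_\kappa(\ua;\ub)$, with disjoint lists and $d=|\ua|-|\ub|\ge0$. By \cite[Theorems 3.4, 8.8.1 and 8.8.2]{Katz}, self-duality implies that $d$ is even and that both lists are stable under inversion. Moreover, the pairing is alternating exactly when $|\ua|$ is even and $\prod\ua=\prod\ub$. The product of such a list is $\nu$ if $\nu$ occurs in it with odd multiplicity, and $1$ otherwise.

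In the symplectic case, disjointness forces both products to be $1$. So $\ua=\delta^\pm$ and $\ub=\rho^\pm$.

In the orthogonal case $d>0$, since a special orthogonal group contains no pseudo-reflection. Triviality of the determinant then gives $\prod\ua=1$. If the rank is odd, then $\ua=(\delta^\pm,1)$, and $\ub$ has odd length and does not contain $1$; so $\ub=(\rho^\pm,\nu)$. If the rank is even, then $\ua=\delta^\pm$ and $\prod\ub=\nu$; so $\ub=(\rho^\pm,1,\nu)$.

In each case a pattern with this $d$ exists, and disjointness implies \eqref{eq:gp}. By Theorem \ref{t:B}, the eigenvalue of the resulting datum agrees with $\cE$ on $\Std$. By Schur's lemma it is isomorphic to $\cE$, up to the outer automorphism in type D. That ambiguity is removed by changing the identification of $G_F$ with $\SO(\cV)$. \qed

\subsection{Proof of Corollary \ref{c:oper}}
Take adjoints with $D^*=-D$, so that $(tR(D))^*=tR(-1-D)$. The first operator is self-adjoint of order $2n$, and the second is skew-adjoint of order $2n+1$. The third has the form $L+fD^{-1}f$, where $L$ is skew-adjoint of order $2n-1$ and $f^2=P_\delta(0)$. All leading coefficients are invertible on $U$. These are the scalar forms of opers for the three groups \cite{DS}, \cite[\S2]{BD}.

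The first two operators are hypergeometric with parameters $(\ua;\ub)$. The connection underlying the third is the system $Lu+fv=0$, $Dv=fu$. If $f\ne0$, it is given by $LD+f^2$, which is hypergeometric with parameters $(\ua;\ub)$. If $f=0$, it is the sum of the trivial connection and the hypergeometric equation $L$, in which one $0$ has been removed from each list.

Cancelling a common parameter $\chi$ of a hypergeometric equation removes one constituent $\cL_\chi$ \cite[\S3.7]{Katz}. So the standard connection of each oper has the same constituents as $\cE(\Std)$. As in the proof of Theorem \ref{t:B}, it is their orthogonal sum, and hence is isometric to $\cE(\Std)$. In type D, the two choices of the sign of $f$ differ by the outer automorphism, so one of them gives $\cE$. \qed

\section{Rigidity of hypergeometric data: Proof of Theorem \ref{t:rigid}}\label{s:rigid}

In this section $\Lambda_j,A_j,B_j,e_j$ denote the configuration of a point $h$. A lattice $\Lambda$ at $0$ and a $k[s]$-lattice $L$ define a vector bundle on $\bP^1$, with $H^0=\Lambda\cap L$ and $H^1=\cV/(\Lambda+L)$. Serre duality reads $h^1(\Lambda,L)=h^0(\Lambda^\perp,L^\perp)$. In the model, $\cV=\Lambda_j\oplus A_j$. Since $\det h=1$, the bundle $(\Lambda_j,A_j)$ has Euler characteristic zero for every $h$. Put
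\[
R=\{X\in\End_F(\cV)\mid X\Lambda_j\subset\Lambda_j\text{ and }XB_j\subset A_j\text{ for all }j\}.
\]
This is a finite-dimensional $k$-algebra without unit. It is stable under adjoints by (C2). The group $\Aut(h)$ has finite index in the group of isometries lying in $1+R$.

\subsection{Generic points}\label{ss:generic}
Let $h$ be generic. Then $\cV=\Lambda_j\oplus A_j$ for all $j$, and by duality $\cV=\Lambda_{j+1}\oplus B_j$. So $e_j$ has a unique lift
\[
\tilde\sigma_j\in\Lambda_j\cap B_j,
\]
and this lift is not in $\Lambda_{j+1}$. Hence $\tilde\sigma_{j+N}=t\tilde\sigma_j$, and $\tilde\sigma_j,\dots,\tilde\sigma_{j+N-1}$ is a basis of $\Lambda_j$. Every $X\in R$ sends $\tilde\sigma_j$ into $\Lambda_j\cap A_j=0$. Thus $R=0$, and the automorphism group scheme is trivial.

By (C3), the vector $\tilde\sigma'_i=\tilde\sigma_i-q_i\tilde\sigma_{i+1}$ lies in $\Lambda_i\cap A_{i+1}$. By (C2), $(\tilde\sigma_j,\tilde\sigma'_i)$ vanishes for $i>c-j$, because of the lattices at $0$. It vanishes for $i<c-j$, because of the lattices away from $0$. For $i=c-j$ it equals $(e_j,e_{c-j})=\eta_j$. Comparing with \eqref{eq:form}, we see that $g:\sigma_j\mapsto\tilde\sigma_j$ is an isometry. It maps each model lattice into the corresponding lattice of $h$, and taking annihilators gives equality. It is unique because the lifts are.

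The element $g^{-1}h$ stabilizes the model configuration. In type C it lies in $K$. In the orthogonal cases, note that the determinant of an element of the stabilizer is $\prod\xi_j$ at $0$ and $\prod_{q_j=1}\gamma_j$ at $\infty$, and that only the fixed points of $*$ and $\dagger$ contribute.

In type B it follows that $g^{-1}h\in K$ if $\det g=1$, and $-wg^{-1}h\in K$ otherwise. In type D, the place $0$ shows that $\det g=1$, so that $\gamma_0=\gamma_n=\pm1$ on $g^{-1}h$. According to this sign, $g^{-1}h\in K$ or $-wg^{-1}h\in K$. Finally, $1$ and $w$ are generic, since $w$ preserves the model lattices. This proves (i).

\subsection{Endomorphisms of a relevant point}
Until \S\ref{ss:converse} we assume that \eqref{eq:gp} holds and that $h$ is relevant.

\begin{lem}\label{l:nilp}
Every skew element $X\in R$ is nilpotent and satisfies $\phi(X)=0$.
\end{lem}

\begin{proof}
Suppose $X$ has a nonzero eigenvalue, which lies in $k$. The corresponding spectral projector $E$ is a polynomial in $X$ without constant term, so $E\in R$. Its adjoint $E^*$ is the projector of the opposite eigenvalue, so $EE^*=E^*E=0$.

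We have $EA_j=EB_j$. Thus the chains $E\Lambda_j$ and $EB_j$ define a vector bundle on $\bP^1$ with flags at $0$ and $\infty$. By the Birkhoff decomposition, it is a sum of line bundles compatibly with both flags. Composing $E$ with the projection to one of them, we may assume that $E\in R$ is an idempotent of rank one, still with $EE^*=E^*E=0$. Then
\[
z\mapsto1+(z-1)E+(z^{-1}-1)E^*
\]
is a cocharacter of $\Aut(h)$.

The idempotent $E$ is nonzero on exactly one $\Lambda_i/\Lambda_{i+1}$ and one $B_{j+1}/B_j$, with $i,j\in\bZ/N$. Here $q_j=1$, because $R$ kills $B_{j+1}/B_j$ when $q_j=0$. The adjoint $E^*$ is nonzero on the steps $i^*$ and $j^\dagger$, so $i\ne i^*$ and $j\ne j^\dagger$. The character sheaf therefore pulls back to the Kummer sheaf of some $\delta_a^{\pm1}\rho_l^{\pm1}$. It is nontrivial by \eqref{eq:gp}, contrary to relevance.

So $X$ is nilpotent, and $g(z)=(1+zX)(1-zX)^{-1}$ defines a map $\bA^1\to\Aut(h)^\circ$. Its values are unipotent, and $\phi(g(z)-1)=2z\phi(X)$. The pullback $\cL_\psi(2z\phi(X))$ must be trivial, so $\phi(X)=0$.
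\end{proof}

\subsection{A Higgs field}

\begin{lem}\label{l:higgs}
There is $\theta\in\End_F(\cV)$ with $\theta\Lambda_j\subset\Lambda_j$ and $\theta A_j\subset B_j$ for all $j$, which has no isotropic eigenvector with eigenvalue in $k$.
\end{lem}

\begin{proof}
Let $\fa$ be the vector bundle of skew endomorphisms that locally satisfy the conditions defining $R$. Let $\fa^\perp\simeq\fa^\vee\otimes\omega_{\bP^1}$ be its annihilator under the local pairings $\Res_y\tr(XY)\,\mathrm dt/t$. Its local sections are the skew $Y$ with
\[
Y\Lambda_j\subset\Lambda_{j+1},\qquad YA_{j+1}\subset B_j .
\]
Indeed, since $2$ is invertible, this can be checked without the skewness condition. At $0$, it says that the annihilator of an Iwahori order is its radical. At $\infty$, it is the same fact, after composing with a local isomorphism between the complete chains $A_\bullet$ and $B_\bullet$. Elsewhere the lattices do not depend on $j$, and it says that $\Hom(A,B)$ is dual to $\Hom(B,A)$.

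Choose a skew $\theta_0$ over $F_0$ which preserves the $\Lambda_j$ and has $N$ distinct eigenvalues on $\Lambda_0/t\Lambda_0$. Put $\theta_\infty=h_\infty\Phi h_\infty^{-1}$, where $\Phi=0$ if $d=0$. The obstruction to finding a global skew $\theta$ which is congruent modulo $\fa^\perp$ to $\theta_0$ at $0$, to $\theta_\infty$ at $\infty$, and to zero elsewhere, lies in $H^1(\fa^\perp)=H^0(\fa)^\vee$. By \eqref{eq:trace} it is the functional
\[
X\mapsto\Res_0\tr(\theta_0X)\,\mathrm dt/t-2\phi(X).
\]
Both terms vanish by Lemma \ref{l:nilp}. So $\theta$ exists. It preserves the $\Lambda_j$ and satisfies \eqref{eq:Phi}.

Let $a\in k^\times$. By \eqref{eq:Phi} and (C3), $\theta-a$ induces a bijection $A_{j+1}/A_j\to B_{j+1}/B_j$ for every $j$. Every nonzero vector has a multiple in some $A_{j+1}\setminus A_j$, so $\theta-a$ is injective.

The characteristic polynomial of $\theta$ has simple roots at $t=0$. Hence $\ker\theta$ has dimension at most one and is the whole generalized kernel. The generalized kernel of a skew operator is nondegenerate, so $\ker\theta$ contains no nonzero isotropic vector.
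\end{proof}

\subsection{Relevant points are generic}
Every $u\in\Lambda_j\cap A_j$ is isotropic. Indeed, for $a\in\bZ$ the vector $t^au$ lies in $\Lambda_j^\perp$ if $j+aN>c-j$, and in $B_{c-j}=A_j^\perp$ otherwise. So $(t^au,u)=0$ for all $a$. We deduce that, for $i\ge j$,
\begin{equation}\label{eq:star}
\Lambda_i\cap A_j=\Lambda_i\cap B_j\quad\Longrightarrow\quad\Lambda_i\cap B_j=0,
\end{equation}
because otherwise $\theta$ would have an eigenvector in this finite-dimensional $k$-vector space.

Suppose $\Lambda_j\cap A_j\ne0$. By \eqref{eq:star}, $h^0(\Lambda_j,B_j)=h^0(\Lambda_j,A_j)+1$, and hence $h^1(\Lambda_j,B_j)=h^1(\Lambda_j,A_j)$. By Serre duality this means
\[
\Lambda_{c+1-j}\cap A_{c-j}=\Lambda_{c+1-j}\cap B_{c-j}.
\]
This space is zero by \eqref{eq:star}, so $h^1(\Lambda_j,A_j)=0$. The Euler characteristic is zero, so $\Lambda_j\cap A_j=0$, a contradiction. Thus $h$ is generic.

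\subsection{Necessity of the condition}\label{ss:converse}
Suppose \eqref{eq:gp} fails. Choose classes $i\ne i^*$ and $j\ne j^\dagger$, with $q_j=1$, such that the characters attached to $\xi_i$ and $\gamma_j$ are mutually inverse. Deleting the entries congruent to $j$ and $j^\dagger$ from $q$ gives a pattern of period $N-2$. Let $\cV'$ be its model. (The construction of the model, and the uniqueness of $g$ in \S\ref{ss:generic}, need no lower bound on the rank.)

Add a hyperbolic plane $Fu\oplus Fu^*$ to $\cV'$, and insert new steps in the chains, periodically. At $0$, let $u$ and $u^*$ span the steps $i$ and $i^*$. In both $A_\bullet$ and $B_\bullet$, let them span the steps $j$ and $j^\dagger$.

The result is everywhere locally isometric to the model of $q$. At $\infty$ with $d>0$, this follows from the uniqueness of structures satisfying (G1) and (G2), the vectors $u,u^*$ being added to the appropriate $W_a$. In the other cases, it holds because self-dual lattice chains of the same type are isometric. The two forms thus have the same discriminant, and are isometric over $F$ by Tsen's theorem. So we have the configuration of some $h\in G^\natural(\bA)$. In the orthogonal cases we can make $\det h=1$: at $0$ use a global reflection, and at the other places use elements of determinant $-1$ in the stabilizers.

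The group $\Aut(h)$ contains the torus $\Gm$ that scales $u$ and $u^*$. This torus is its own centralizer, because the model on $\cV'$ has no nontrivial isometries. It therefore surjects onto the abelianization of $\Aut(h)^\circ$. So the two groups have the same image under $(\xi,\gamma,\phi)$. The torus maps isomorphically onto this image, and the character sheaf is trivial there by the choice of $i$ and $j$. Thus $h$ is relevant, and it is not generic. This completes the proof of (ii). \qed

\section{Study of the Hecke correspondence: Proof of Proposition \ref{p:hecke}}\label{s:hecke}

\subsection{Modifications}
We return to the model configuration. For $x\in U$, let $L_x$ be its self-dual lattice at $x$. The Schubert cell attached to $\Std$ consists of the self-dual lattices $L'$ for which $L_x\cap L'$ has colength one in $L_x$. It is closed in types B and D. In type C its closure also contains the trivial modification, which contributes a constant complex to $\cF_0$. So we need only integrate over the generic locus of the cell.

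Let $v$ be a nonzero isotropic vector in the fibre of $L_x$. Let $L^v$ be generated by $L_x$ and a section with polar part $v/(1-t/x)$. Let $\lambda:L^v\to k$ be a linear form extending $l\mapsto\pair{l(x),v}$ on $L_x$. Every $L'$ in the cell is the kernel of such a $\lambda$, with $L^v=L_x+L'$. The pair $(v,\lambda)$ is unique up to a common scalar.

Put $u_j=\pair{\sigma_j(x),v}$ and $v_j=\eta_{j^*}u_{j^*}$. Then $u_{j+N}=xu_j$, and $v=\sum_{j\bmod N}v_j\sigma'_j(x)$ by \eqref{eq:form}. Define
\[
\tau_j=\frac1{1-t/x}\sum_{i=j}^{j+N-1}v_i\sigma'_i,\qquad\tau'_j=\tau_j-v_j\sigma_j .
\]
We have $\tau_j-\tau_{j+1}=v_j\sigma'_j$, so also $\tau'_j=\tau_{j+1}-q_jv_j\sigma_{j+1}$. Both $\tau_j$ and $\tau'_j$ have polar part $v/(1-t/x)$ at $x$. Away from $x$, they are sections of the bundles $(\Lambda_j,A_j)$ and $(\Lambda_{j+1},B_j)$ respectively.

Put $a_j=\lambda(\tau_j)$ and $b_j=\lambda(\tau'_j)$. The two expressions for $\tau'_j$ give
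\begin{equation}\label{eq:ab}
a_j-b_j=v_ju_j,\qquad a_{j+1}-b_j=q_jv_ju_{j+1}.
\end{equation}
Summing over a period gives $a_j-a_{j+N}=\pair{v,v}$. So the isotropy of $v$ amounts to the periodicity of the $a_j$.

The form $\pair{\tau_j,\tau'_{j^*}}\,\mathrm dt/t$ is regular away from $x$ by (C2). It has at most a simple pole at $x$ because $v$ is isotropic. So it vanishes. Choose $l,l'\in L_x$ such that $\tau_j+l$ and $\tau'_{j^*}+l'$ lie in $\ker\lambda$. Each of these generates $\ker\lambda$ modulo $L_x\cap\ker\lambda$, which is the dual lattice of $L^v$. Their pairing has polar part $-(a_j+\eps b_{j^*})/(1-t/x)$. Hence $\ker\lambda$ is self-dual if and only if
\begin{equation}\label{eq:sd}
b_{j^*}=-\eps a_j .
\end{equation}

Since $\cV=\Lambda_j\oplus A_j$, the vector $\tau_j$ spans the sections of $(\Lambda_j,A_j)$ that are allowed to lie in $L^v$ at $x$. So the modification is generic if and only if all $a_j$ are nonzero.

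Let $Y$ be the variety of solutions $(x,u,a,b)$ of \eqref{eq:ab} and \eqref{eq:sd}, where $x\in\Gm$, the sequence $u$ is nonzero with $u_{j+N}=xu_j$, and the $a_j,b_j$ are periodic and nonzero. Solutions are taken modulo $(u,a,b)\sim(zu,z^2a,z^2b)$. We have identified the generic locus of the family of cells with $Y|_U$.

\subsection{The character sheaf}
On $Y$ put
\[
y_j=v_ju_j/a_j,\qquad z_j=v_ju_{j+1}/a_{j+1}.
\]
The vector $\sigma_j-(u_j/a_j)\tau_j$ lies in $\Lambda_j$, is killed by $\lambda$, and lifts $e_j$. By \S\ref{ss:generic}, the isometry $g$ attached to the modification is therefore
\[
g\sigma_j=\sigma_j-(u_j/a_j)\,\tau_j .
\]
Since $\tau_j\equiv v_j\sigma_j$ modulo $\Lambda_{j+1}$, we get $\xi_j(g)=1-y_j$. Along $S-\{0\}$ we have $\tau_{j+1}\equiv-v_j\sigma'_j$ modulo $A_j$, so that
\[
(g-1)\sigma_{j+1}\equiv z_j(\sigma_j-q_j\sigma_{j+1})\pmod{A_j}.
\]
Thus $\gamma_j(g)=1-z_j$ if $q_j=1$, and $\phi_j(g-1)=z_j$ if $q_j=0$.

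The modification is represented by an element $h$ which is trivial along $S$. By Theorem \ref{t:rigid}(i), $h=gh'$ in type C and $h=-gwh'$ in types B and D, with $h'\in K$. Up to a constant, the image of $h'$ under $(\xi,\gamma,\phi)$ is the inverse of that of $g$. Hence the automorphic sheaf pulls back to $\cM^{-1}$, where $\cM$ is defined on all of $Y$ by the formula of \S\ref{s:eigen}. It remains to show that the locus where all $u_j\ne0$ is $Y^\circ$, and that its complement contributes only Kummer sheaves.

\subsection{The open stratum}
Suppose all $u_j\ne0$. Then $\prod z_j/y_j=\prod u_{j+1}/u_j=x$. Equations \eqref{eq:ab} become
\begin{equation}\label{eq:rec}
b_j=a_j(1-y_j)=a_{j+1}(1-q_jz_j).
\end{equation}
Together with \eqref{eq:sd}, this gives the first two relations in \eqref{eq:Y0}. If $q_j=0$, then $a_{j^*}=-\eps a_{j+1}$ and $\eta_{j+1}=-\eps\eta_{j^*}$, which gives $z_{j^\dagger}=z_j$.

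Conversely, take a point of $Y^\circ$. Equations \eqref{eq:rec} determine the $a_j,b_j$ up to a common factor. They are periodic, since $\prod(1-y_j)$ and $\prod(1-q_jz_j)$ are both $-1$ in type B and both $1$ otherwise. By \eqref{eq:Y0}, the ratio $b_{j^*}/a_j$ does not depend on $j$. For $j=c$ it equals $-\eps$, so \eqref{eq:sd} holds.

Put $\tilde y_j=y_ja_j$ and $\tilde z_j=z_ja_{j+1}$. Then $\tilde y_{j^*}=\eps\tilde y_j$ and $\tilde z_{j^\dagger}=\eps(2q_j-1)\tilde z_j$. Define $u$, up to a scalar, by $u_{j+1}/u_j=\tilde z_j/\tilde y_j$. Then $u_{j+N}=xu_j$, and since $j^\dagger=(j+1)^*$,
\[
\frac{v_{j+1}u_{j+1}}{v_ju_j}=(2q_j-1)\,\frac{\tilde y_{j^\dagger}}{\tilde z_{j^\dagger}}\cdot\frac{\tilde z_j}{\tilde y_j}=\frac{\tilde y_{j+1}}{\tilde y_j}.
\]
So exactly one choice of the common factor gives $v_ju_j=\tilde y_j$ for all $j$, and then $v_ju_{j+1}=\tilde z_j$. This defines the inverse morphism, so the open stratum is $Y^\circ$.

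\subsection{The boundary strata}
Stratify $Y-Y^\circ$ by the set of indices where $u$ vanishes. Consider a stratum on which $u_i=0$, and put
\[
m_j=\Bigl\lfloor\frac{j-i}N\Bigr\rfloor-\Bigl\lfloor\frac{j^*-i}N\Bigr\rfloor .
\]
Then $m_{j+N}=m_j+2$ and $m_{j^*}=-m_j$. Let $z\in\Gm$ act by $u_j\mapsto z^{m_j}u_j$ and $x\mapsto z^2x$, fixing the $a_j$ and $b_j$.

The product $v_ju_j$ has weight zero. The product $v_ju_{j+1}$ has weight $m_{j+1}-m_j$. This weight is zero unless $j+1\equiv i$ or $j^*\equiv i\pmod N$, and in those cases the product vanishes. So $\Gm$ acts on the stratum and fixes all $y_j$ and $z_j$. The direct image of $\cM^{-1}$ from the stratum is then equivariant for the action $x\mapsto z^2x$. Its pullback under squaring is constant, so its constituents are among $\cL_1$ and $\cL_\nu$. \qed

\section{Classification of toric pairs: Proof of Proposition \ref{p:toric}}\label{s:toric}

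We use the setting of \cite[\S2.2]{KXY}. Thus $G$ has rank $n$, and $M$ is a standard Levi subgroup whose diagram is connected, with $1\le m<n$ nodes and Coxeter number $d$. The algebra $\fg$ is graded by height modulo $d$. The functional $\phi$ corresponds to a semisimple element $\Phi\in\fg_{-1}$ which is regular in the Lie algebra of $M$.

The centralizer of $\Phi$ in $\fg_0$ has rank $n-m$. For a toric pair, the numerical condition of \cite[\S2.2]{KXY} says that it has $n-m$ fewer positive roots than $\fg_0$. So $\dim[\fg_0,\Phi]=m+2(n-m)$. The operator $\mathrm{ad}\,\Phi$ is bijective on its image and permutes the $d$ graded pieces cyclically. Therefore
\begin{equation}\label{eq:num}
\dim[\fg,\Phi]=d(2n-m).
\end{equation}
After conjugating $\Phi$ into a Cartan subalgebra, the left side counts the roots that do not vanish on $\Phi$.

\subsection{Classical types}
If $M$ is not admissible, then up to a diagram automorphism its roots are those of a standard subgroup $\GL_d$. Up to a scalar, the nonzero coordinates of $\Phi$ are the $d$-th roots of unity. Counting roots gives
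\[
\dim[\fg,\Phi]=d(d-1)+2d(N-2d)+2d\lfloor(d-\eps)/2\rfloor .
\]
So \eqref{eq:num} becomes $N-n-d+\lfloor(d-\eps)/2\rfloor=1$, with $2\le d\le n$. The only solutions are $n=d=2$ in types B and C, and $n=d=4$ in type $D_n$ with $n\ge4$. These pairs become admissible under the isomorphism $B_2\simeq C_2$ and under triality.

\subsection{Exceptional types}
The roots vanishing on $\Phi$ form a Levi subsystem. Some element of the Weyl group multiplies $\Phi$ by a primitive $d$-th root of unity. Its order is invertible in $k$, and it acts on the cocharacter lattice of the centre of that Levi. Hence the subsystem has corank at least $\varphi(d)$, where $\varphi$ is Euler's function. The largest Levi subsystems of corank one and two give the following lower bounds for $\dim[\fg,\Phi]$.
\[
\begin{array}{c|ccccc}
&G_2&F_4&E_6&E_7&E_8\\ \hline
d=2&10&30&32&54&114\\
d\ge3&&40&48&86&168
\end{array}
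\]
These bounds exceed $d(2n-m)$ for all proper connected subdiagrams, except for $(E_6,D_4)$, $(E_6,D_5)$ and $(E_7,E_6)$. In those cases $d(2n-m)$ is $48$, $56$ and $96$. In the last two we have $\varphi(d)=4$, which improves the bounds to $66$ and $114$. In the first, the quotient of $\fg$ by the Lie algebra of $M$ is a sum of six $8$-dimensional representations, and $\Phi$ has rank $6$ on each. So $\dim[\fg,\Phi]=24+36=60$. Thus \eqref{eq:num} never holds. \qed

\end{document}
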